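\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{Thm:inftyDim}}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\interior}{\operatorname{Int}}

\title[Quasimorphisms on $\Diff_{\omega}(M,\partial M)_0$ from ordered paths]{Quasimorphisms on density preserving diffeomorphisms of the M\"obius band from an ordering of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Maruyama proved that the group of density-preserving diffeomorphisms of the M\"obius band carries infinitely many linearly independent homogeneous quasimorphisms. We give a short, self-contained proof. We puncture the band at $n$ random points and record how far a diffeomorphism moves one fixed arc in the left-to-right order on paths. The expected value is a quasimorphism. On a shear, its homogenization is a moment of the shearing function, and the independence follows at once. The same quasimorphisms are defined on measure-preserving homeomorphisms.
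\end{abstract}

\maketitle

\section{Introduction}

Groups of area-preserving diffeomorphisms of orientable surfaces have many quasimorphisms. Entov and Polterovich \cite{EP03} obtained some from quantum homology. Gambaudo and Ghys \cite{GG04} obtained an infinite independent family for the disk by averaging the signature of the braid traced by $n$ points. Ishida \cite{Ishida14} showed that this averaging is injective on the space of homogeneous quasimorphisms of the braid group.

Let $M$ be the closed M\"obius band with its standard density $\omega$. Let $\Diff_\omega(M,\partial M)_0$ be the identity component of the group of diffeomorphisms that preserve $\omega$ and fix $\partial M$ pointwise. The following is the main theorem of Kim and Maruyama \cite{KM24}.

\begin{mainthm}
There is an infinite sequence of linearly independent homogeneous quasimorphisms on $\Diff_\omega(M,\partial M)_0$.
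\end{mainthm}

Their proof averages quasimorphisms of the two-strand braid group of $M$, which are supplied by the theorem of Bestvina and Fujiwara \cite{BF02}. It uses the weak contractibility of $\Diff_\omega(M,\partial M)_0$ to define the braids, a compactification of the configuration space to integrate, and uniform estimates for Dehn twists to show that the averaging is injective.

Two recent papers treat neighboring groups. Brandenbursky \cite{Brandenbursky26} proved injectivity of the averaging for closed non-orientable surfaces, obtaining integrability for diffeomorphisms from fragmentation. B\"oke \cite{Boke26} found an infinite-dimensional space of homogeneous quasimorphisms on the identity component of the full homeomorphism group of $M$. He combined the Bestvina--Fujiwara theorem with the fine curve graph of Bowden, Hensel and Webb \cite{BHW22}.

The proof given here uses none of these results. Apart from homogenization and elementary plane topology, its only input is the classical description of the universal cover of a punctured annulus. It is also explicit. Write $M$ as the quotient of $\RR\times[-1,1]$ by $(x,y)\mapsto(x+1/2,-y)$. For each $n\geq1$, we construct a homogeneous quasimorphism $\Phi_n$ whose value on the shear $s_h(x,y)=(x+h(|y|),y)$ is
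\begin{equation}\label{Eqn:moment}
\Phi_n(s_h)=n\int_0^1h(t)\,t^{n-1}\,dt
\qquad\text{for all } h\in C_c^\infty((0,1)).
\end{equation}
Thus the $\Phi_n$ are linearly independent because the monomials are.

\begin{rmk}
The $\Phi_n$ are defined on all measure-preserving homeomorphisms that fix $\partial M$ pointwise, and $\Phi_2,\Phi_3,\ldots$ remain independent modulo homomorphisms (Proposition~\ref{Prop:modHom}). The contractibility and injectivity theorems of \cite{KM24} are separate statements, which we neither use nor reprove.
\end{rmk}

The ingredients have the following sources. Averaging over $n$ points, and testing on twist maps as $n$ varies, are ideas of Gambaudo and Ghys \cite{GG04}. The order on paths goes back to Nielsen and Thurston; see \cite{SW00}. The integer that we average is a version of the floor function whose homogenization is Malyutin's twist number \cite{Malyutin04}, also called the fractional Dehn twist coefficient \cite{HKM07,IK17}. Brandenbursky and Marcinkowski \cite{BM19} already avoided isotopies by working with mapping classes instead of braids. For closed orientable surfaces of positive genus, the averaged quasimorphisms that extend to homeomorphisms are identified in \cite{BKMS25}. Our contribution is to observe that, when this particular integer is averaged, both the integrability and the computation on shears become immediate.

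\subsection*{Organization and Strategy}
Section~\ref{Sec:prelim} fixes the notation. In Section~\ref{Sec:order}, we order the paths that cross a punctured strip, and we show that two graphs are compared at the lowest puncture (Lemma~\ref{Lem:lowest}).

In Section~\ref{Sec:dimension}, we locate the image of one vertical segment among the translates of that segment. Its position is an integer. This integer is almost additive because homeomorphisms preserve the order, and it is bounded independently of the punctures because the image of the segment is compact. For a shear, it is determined up to a bounded error by the height of the lowest puncture, which gives \eqref{Eqn:moment}.

\section{Preliminary}\label{Sec:prelim}

\subsection{Quasimorphisms}
A \emph{quasimorphism} on a group $G$ is a function $\mu\colon G\to\RR$ for which $|\mu(fg)-\mu(f)-\mu(g)|$ is bounded on $G\times G$. It is \emph{homogeneous} if its restriction to each cyclic subgroup is a homomorphism. We write $Q(G)$ for the vector space of homogeneous quasimorphisms. For any quasimorphism $\mu$, the limit $\lim_{p\to\infty}\mu(g^p)/p$ exists and defines an element of $Q(G)$, the \emph{homogenization} of $\mu$ \cite[Section~2.2]{Calegari09}.

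\subsection{M\"obius band}
Put
\[
I=[-1,1],\qquad \tM=\RR\times I,\qquad \tau(x,y)=(x+1/2,-y).
\]
Let $\pi\colon\tM\to M=\tM/\langle\tau\rangle$ be the projection, and let $T=\tau^2$, so that $T(x,y)=(x+1,y)$. We call $y$ the \emph{height}, and we call the lines $y=-1$ and $y=1$ the \emph{lower} and \emph{upper edges}. The density $\omega=|dx\wedge dy|$ defines a probability measure on $M$. The map $(x,y)\mapsto(x/2,2y)$ carries the model of $(M,\omega)$ in \cite{KM24} to this one.

Let $f$ be a homeomorphism of $M$ that fixes $\partial M$ pointwise. We denote by $\tilde f$ the unique lift of $f$ to $\tM$ that fixes the lower edge pointwise. By uniqueness, $\widetilde{fg}=\tilde f\tilde g$. Moreover, $\tilde f$ commutes with $T$, since $\tilde f$ and $T\tilde fT^{-1}$ are two such lifts.

We write $\Homeo_\omega(M,\partial M)$ for the group of those $f$ that also preserve the measure. It contains $\Diff_\omega(M,\partial M)_0$.

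\subsection{The universal cover of a punctured strip}
Let $P$ be a non-empty finite subset of $\interior M$. The points of $\tP=\pi^{-1}(P)$ are called \emph{punctures}. Let $Y$ be the universal cover of $\tM\setminus\tP$. We use the following classical fact.

\begin{prop}\label{Prop:disk}
The surface $Y$ is homeomorphic to the closed disk $\DD$ with a closed subset of $\partial\DD$ removed.
\end{prop}

\begin{proof}
The quotient of $\tM\setminus\tP$ by $T$ is an annulus with $2|P|>0$ punctures. Its Euler characteristic is negative, so it has a complete hyperbolic metric with geodesic boundary. Its universal cover $Y$ is then a closed convex region of the hyperbolic plane bounded by geodesics \cite[Section~1.1]{FM12}. In the Klein model, the closure of $Y$ is a compact convex region of the Euclidean plane, hence a disk. The points added to $Y$ form a closed subset of its boundary.
\end{proof}

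\section{An order on paths in the punctured strip}\label{Sec:order}

A \emph{crossing} is a path in $\tM\setminus\tP$ from the lower edge to the upper edge. Let $\cA(P)$ be the set of homotopy classes of crossings, where the endpoints may slide along the edges.

Fix a component $B$ of $\partial Y$ lying over the lower edge. It projects homeomorphically onto that edge. By \emph{the lift} of a crossing we mean its lift to $Y$ that starts on $B$. Since $Y$ is simply connected, two crossings are homotopic exactly when their lifts end on the same component of $\partial Y$.

For crossings $\alpha$ and $\beta$, write $\alpha\prec\beta$ if $\alpha$ starts to the left of $\beta$ and their lifts are disjoint. This does not depend on the choice of $B$. For $a,b\in\cA(P)$, write $a\leq b$ if they have representatives with $\alpha\prec\beta$.

\begin{lem}\label{Lem:order}
The relation $\leq$ is a total order on $\cA(P)$. If a homeomorphism of $\tM$ restricts to a translation of the lower edge and maps $\tP$ onto $\widetilde{P'}$, then it induces an order-preserving bijection $\cA(P)\to\cA(P')$.
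\end{lem}

\begin{proof}
Regard $Y$ as a subset of $\DD$ by Proposition~\ref{Prop:disk}. The components of $\partial Y$ are then disjoint open arcs of $\partial\DD$. Traverse $\partial\DD\setminus B$ from the left end of $B$ to its right end. This totally orders the components other than $B$, and hence the set $\cA(P)$. We check that this order is $\leq$.

If $\alpha\prec\beta$, then the endpoint of the lift of $\alpha$ comes before that of $\beta$, because two paths in a disk with interlaced endpoints must meet. Conversely, suppose that $a$ equals or precedes $b$. Choose two distinct points, in this order, on the corresponding components, and join them to $B$ by disjoint chords. These chords project to representatives with $\alpha\prec\beta$.

A homeomorphism as in the second assertion lifts to the universal covers, so it preserves the relation $\prec$. The same holds for its inverse.
\end{proof}

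From now on, we use the same symbol for a crossing and its class. For a continuous function $u\colon I\to\RR$, let $\gamma_u$ be the graph $y\mapsto(u(y),y)$.

\begin{lem}\label{Lem:lowest}
Let $(x_0,y_0)$ be a puncture of least height. If $\gamma_u$ and $\gamma_w$ are crossings with $u(y_0)<x_0<w(y_0)$, then $\gamma_u<\gamma_w$.
\end{lem}

\begin{proof}
There are no punctures below the height $y_0$. After a homotopy, we may therefore assume that $u$ and $w$ are constant on $[-1,y_0]$. Then $\gamma_u$ starts to the left of $\gamma_w$. It remains to show that their lifts are disjoint and end on different components of $\partial Y$.

Suppose not. If the lifts meet, let $y_1$ be the height of a common point, so that $y_1>y_0$. If they end on the same component, let $y_1=1$. Consider the loop that goes up $\gamma_u$ to the height $y_1$, passes horizontally to $\gamma_w$, goes down $\gamma_w$, and returns along the lower edge. (In the first case, the horizontal part at the height $y_1$ is constant.) This loop lifts to a loop in $Y$, so it is null-homotopic in $\tM\setminus\tP$. However, it crosses the line $y=y_0$ exactly twice, once on each side of $(x_0,y_0)$. Hence it winds once around this puncture, a contradiction.
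\end{proof}

For $k\in\ZZ$, let $v_k$ be the vertical segment $\{k\}\times I$, so that $v_k=T^kv_0$. Assume that $P$ is disjoint from the arc $\ell=\pi(v_0)$. Then each $v_k$ is a crossing. Since $\tP$ is $T$-invariant, a puncture of least height lies between $v_k$ and $v_{k+1}$. Thus $v_k<v_{k+1}$ by Lemma~\ref{Lem:lowest}.

Any crossing $\alpha$ lies in $(-m,m)\times I$ for some integer $m$, and then $v_{-m}\prec\alpha\prec v_m$. Hence there is a unique integer $k=\lfloor\alpha\rfloor_P$ with $v_k\leq\alpha<v_{k+1}$, and
\begin{equation}\label{Eqn:bound}
\big|\lfloor\alpha\rfloor_P\big|\leq m
\qquad\text{whenever }\alpha\subset(-m,m)\times I.
\end{equation}

\section{The dimension of $Q(\Diff_\omega(M,\partial M)_0)$}\label{Sec:dimension}

\subsection{The quasimorphisms $\Phi_n$}
Fix $n\geq1$, and let $X_n$ be the set of $n$-tuples of distinct points of $(\interior M)\setminus\ell$. We also regard such a tuple as a finite subset of $M$. Let $f\in\Homeo_\omega(M,\partial M)$ act diagonally on $M^n$, and let $dz$ be the product probability measure. The set $X_n\cap f^{-1}(X_n)$ is open and has full measure. For $z$ in this set, $\tilde fv_0$ avoids $\pi^{-1}(f(z))$, and we define
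\[
c(f;z)=\lfloor\tilde fv_0\rfloor_{f(z)}\in\ZZ.
\]

\begin{lem}\label{Lem:cocycle}
Let $f,g\in\Homeo_\omega(M,\partial M)$.
\begin{enumerate}
\item The function $c(f;\cdot)$ is bounded and locally constant.
\item If $z$, $g(z)$ and $fg(z)$ belong to $X_n$, then
\[
c(fg;z)-c(g;z)-c(f;g(z))\in\{0,1\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The path $\tilde fv_0$ does not depend on $z$, so boundedness follows from \eqref{Eqn:bound}. Given $z$, choose disjoint open disks $D_i\ni f(z_i)$ that miss $\ell\cup f(\ell)\cup\partial M$. If $f(z_i')\in D_i$ for all $i$, then some homeomorphism of $M$ that is the identity outside these disks sends $f(z)$ to $f(z')$. Its lift fixes $\tilde fv_0$ and every $v_k$ pointwise. By Lemma~\ref{Lem:order}, $c(f;z')=c(f;z)$.

(2) Put $k=c(g;z)$ and $j=c(f;g(z))$. This means that
\[
v_k\leq\tilde gv_0<v_{k+1}\ \text{ in }\cA(g(z)),
\qquad
v_j\leq\tilde fv_0<v_{j+1}\ \text{ in }\cA(fg(z)).
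\]
Apply $\tilde f$ to the first pair of inequalities, and apply $T^k$ and $T^{k+1}$ to the second. These maps preserve the order by Lemma~\ref{Lem:order}, and $\tilde f$ commutes with $T$. Therefore
\[
v_{j+k}\leq\tilde fv_k\leq\tilde f\tilde gv_0<\tilde fv_{k+1}<v_{j+k+2}
\]
in $\cA(fg(z))$, so $c(fg;z)$ is $j+k$ or $j+k+1$.
\end{proof}

By Lemma~\ref{Lem:cocycle}(1), we can define
\[
\Phi_n^\circ(f)=\int_{M^n}c(f;z)\,dz.
\]
Since $g$ preserves $dz$, integrating Lemma~\ref{Lem:cocycle}(2) gives
\[
0\leq\Phi_n^\circ(fg)-\Phi_n^\circ(f)-\Phi_n^\circ(g)\leq1.
\]
Thus $\Phi_n^\circ$ is a quasimorphism on $\Homeo_\omega(M,\partial M)$. We define $\Phi_n$ to be its homogenization.

\subsection{Shears and linear independence}
Let $h\in C_c^\infty((0,1))$, extended by zero to $[0,1]$. The map
\[
\tilde s_h(x,y)=(x+h(|y|),y)
\]
commutes with $\tau$, preserves area and fixes both edges pointwise. It descends to a diffeomorphism $s_h$ of $M$. The isotopy $s_{th}$, $t\in[0,1]$, shows that $s_h\in\Diff_\omega(M,\partial M)_0$. Note that $s_h^p=s_{ph}$.

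\begin{lem}\label{Lem:shear}
Formula \eqref{Eqn:moment} holds for every $n\geq1$.
\end{lem}

\begin{proof}
The function $|y|$ is well defined on $M$ and is preserved by $s_h$. For $z\in X_n\cap s_h^{-1}(X_n)$, let $r=r(z)$ be the largest value of $|y|$ at the points of $z$. The lowest punctures in $\pi^{-1}(s_h(z))$ lie on the line $y=-r$. By $T$-invariance, every open interval of length greater than $1$ in this line contains one of them.

The crossing $\tilde s_hv_0$ is a graph that meets this line at $x=h(r)$. By Lemma~\ref{Lem:lowest}, we have $v_k<\tilde s_hv_0$ if $k<h(r)-1$, and $\tilde s_hv_0<v_k$ if $k>h(r)+1$. Hence
\[
|c(s_h;z)-h(r(z))|\leq2.
\]
For $t\in[0,1]$, the subset $\{|y|\leq t\}$ of $M$ has measure $t$, so the subset $\{r\leq t\}$ of $M^n$ has measure $t^n$. Integrating over $z$, we obtain
\[
\Big|\Phi_n^\circ(s_h)-n\int_0^1h(t)\,t^{n-1}\,dt\Big|\leq2.
\]
Now replace $h$ by $ph$, divide by $p$, and let $p\to\infty$.
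\end{proof}

\begin{thm}\label{Thm:inftyDim}
There is an infinite sequence of linearly independent homogeneous quasimorphisms on $\Diff_\omega(M,\partial M)_0$.
\end{thm}

\begin{proof}
We take the restrictions of $\Phi_1,\Phi_2,\ldots$. Suppose that a finite sum $\sum a_n\Phi_n$ vanishes on $\Diff_\omega(M,\partial M)_0$, and put $q(t)=\sum na_nt^{n-1}$. By Lemma~\ref{Lem:shear}, $\int_0^1hq\,dt=0$ for all $h\in C_c^\infty((0,1))$. Hence the polynomial $q$ is zero, and so is every $a_n$.
\end{proof}

\subsection{Independence modulo homomorphisms}
The following complement is not needed for Theorem~\ref{Thm:inftyDim}. Its proof is the usual cut-off of a Hamiltonian.

\begin{prop}\label{Prop:modHom}
If a finite sum $\Phi=\sum a_n\Phi_n$ restricts to a homomorphism on $\Diff_\omega(M,\partial M)_0$, then $a_n=0$ for all $n\geq2$.
\end{prop}

\begin{proof}
First suppose that $\tilde g$ fixes some segment $\{x_0\}\times I$ pointwise. Then it fixes all $T$-translates of this segment and preserves the rectangles between them. Hence $\tilde g^pv_0\subset[-1,1]\times I$ for all $p$, and $\Phi(g)=0$ by \eqref{Eqn:bound}.

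Now let $h\in C_c^\infty((0,1))$ have integral zero. The function $H(y)=\int_0^yh(|t|)\,dt$ is odd and vanishes near $y=\pm1$. Choose a smooth function $\chi\colon\RR\to\RR$ of period $1/2$ that equals $1$ near $0$ and equals $0$ near $1/4$. The vector field
\[
\chi(x)h(|y|)\,\partial_x-\chi'(x)H(y)\,\partial_y
\]
is $\tau$-invariant and divergence-free, and it vanishes near the edges. Hence it generates a flow $g_t$ in $\Diff_\omega(M,\partial M)_0$.

The lift $\tilde g_t$ fixes $\{1/4\}\times I$ pointwise, and for small $t>0$ it agrees with $\tilde s_{th}$ on $v_0$. By the first paragraph,
\[
\Phi(s_{th})=\Phi(g_t)+\Phi(g_t^{-1}s_{th})=0.
\]
By Lemma~\ref{Lem:shear}, the polynomial $\sum na_nt^{n-1}$ is orthogonal to every $h\in C_c^\infty((0,1))$ of integral zero. It is therefore constant.
\end{proof}

\end{document}
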